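\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Exact Minimax Rates for Multiscale Change-point Segmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiscale segmentation methods fit a step function with as few jumps as a family of local tests allows. Li, Guo and Munk bounded their $L^p$-risk over classes of bounded functions that step functions with $k$ jumps approximate in $L^q$ at rate $k^{-\gamma}$, assuming $q\ge\max\{p,2\}$. We show that this bound is the minimax rate only if $p=q=2$, and that for $p>2$ it is too large by a power of $n$. We find the minimax rate, with its exact logarithmic factors, whenever $p>1$ or $q\ge1$, and its polynomial order in all other cases. Our main result is that one segmentation estimator, with data-driven scale penalties and a simple rule for the segment heights, attains this rate up to a constant for all $0<p<\infty$, $1\le q\le\infty$ and $\gamma>0$. It depends on none of these parameters and takes $O(n\log^2n)$ operations. It is also rate optimal in every $L^p$, $p<\infty$, for H\"older functions, functions of bounded variation, and step functions with polynomially many jumps. For the universal threshold we obtain the exact order of the risk, which exceeds the minimax rate by a logarithmic factor below a critical value of $p$.
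\end{abstract}

\noindent{\it MSC 2020 subject classifications:} 62G08, 62G20, 62C20.

\noindent{\it Key words and phrases:} Change-point regression, adaptive estimation, approximation spaces, Lepski's method, minimax rate, multiscale inference.

\section{Introduction}

We observe
\begin{equation}\label{eq:model}
y_i=n\int_{i/n}^{(i+1)/n}f(x)\,dx+\xi_i,\qquad i=0,\dots,n-1,
\end{equation}
where $f$ is an unknown c\`adl\`ag function on $[0,1)$. The errors are independent and satisfy $\mathbb E e^{u\xi_i}\le e^{u^2\sigma^2/2}$ for all real $u$, with $\sigma>0$ known. Multiscale change-point methods, such as SMUCE \citep{FMS14} and FDRSeg \citep{LMS16}, estimate $f$ by the most parsimonious step function that passes a family of local tests. They were designed for piecewise constant signals, so it matters how they perform when $f$ is only close to such signals.

Closeness is naturally measured by approximation classes \citep{DL93}. Let $\Delta_{q,k}(f)$ be the $L^q$-distance from $f$ to the right-continuous step functions with at most $k$ jumps. For $0<q\le\infty$ and $\gamma,L>0$, put
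\[
\A^\gamma_{q,L}=\bigl\{f:\ \|f\|_\infty\le L,\ \Delta_{q,k}(f)\le Lk^{-\gamma}\text{ for all }k\ge1\bigr\}.
\]
For $0<p,r<\infty$, the risk of an estimator over a class $\mathcal F$ is
\[
\Risk_{p,r}(\hat f,\mathcal F)=\sup_{f\in\mathcal F}\bigl(\mathbb E\|\hat f-f\|_p^r\bigr)^{1/r}.
\]
\citet{BKLMW09} studied jump-penalized least squares for $p=q=2$. \citet[Theorem~2]{LGM17} showed that a large family of multiscale methods with a universal threshold satisfies
\begin{equation}\label{eq:old}
\Risk_{p,r}(\hat f,\A^\gamma_{q,L})\lesssim(\log n)^{\frac{\gamma+(1/2-1/p)_+}{2\gamma+1}}\,n^{-\frac{2\gamma}{2\gamma+1}\min\{1/2,1/p\}},\qquad q\ge\max\{p,2\}.
\end{equation}
To our knowledge this is the best bound available for these methods. We ask whether its exponent and its logarithm are correct, and what happens for the other pairs $(p,q)$.

The answer is governed by
\[
\beta=\frac{\gamma}{\gamma+1/q},\qquad p_*=\frac{2\gamma+1}{\gamma+1/q}.
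\]
Note that $\beta/p_*=\gamma/(2\gamma+1)$, that $p_*-2$ has the sign of $q-2$, and that $p_*>1$ if $q\ge1$. Define
\begin{equation}\label{eq:psi}
\psi_n=\begin{cases}
n^{-\gamma/(2\gamma+1)},&p<p_*,\\
(\log n/n)^{\beta/p}(\log n)^{1/p},&p=p_*\text{ and }q\ne2,\\
(\log n/n)^{\beta/p},&p>p_*,\text{ or }p=q=2.
\end{cases}
\end{equation}
We prove that $\psi_n$ is the minimax rate when $\max\{p,p_*\}>1$, and we find the minimax exponent in the remaining cases (Theorem~\ref{th:minimax}). Every method covered by \eqref{eq:old} attains $\psi_n$ up to a logarithmic factor once its segment heights are chosen suitably (Theorem~\ref{th:universal}). With data-driven scale penalties that factor disappears, for all losses and classes at once (Theorem~\ref{th:adaptive}).

A change of rate at a critical $p$ is familiar for Sobolev and Besov balls \citep{Nem85,DJKP96,LMS97}. The powers of $n$ in \eqref{eq:psi} agree with those for bounded Nikol'skii balls of smoothness $\gamma$ and integrability $1/(\gamma+1/q)$; see \citet{GL14} and \citet{Lep15}. Adaptation over Besov balls without logarithmic loss goes back to \citet{Jud97}. \citet{SH13} constructed a wavelet estimator that is rate optimal over H\"older balls for all $1\le p\le\infty$ simultaneously. For bounded variation in white noise, \citet{ALM21} obtained the minimax $L^p$-rate up to a factor $(\log n)^2$ in dimension one. These results concern other estimators and other classes, and do not give the exact rates over $\A^\gamma_{q,L}$.

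Our construction borrows three ideas. The heights are chosen by intersecting confidence intervals, as in \citet{GN97}. Critical values that grow below a reference scale appear in \citet{LMS97}. The reference scale is selected by the method of \citet{Lep91}, which \citet{Jud97} used to select wavelet thresholds. The new ingredients are a bound on the whole distribution function of the error of a segmentation, and the observation that a selection made in $L^1$ is then optimal for every $p$.

Section~\ref{s:method} defines the estimators and Section~\ref{s:theory} states their rates. Section~\ref{s:limits} shows why the original method has to be modified, and Section~\ref{s:conclusion} lists what remains open. All proofs are in the appendix. Constants, including those in $\lesssim$ and $\asymp$, may depend on the fixed parameters but not on $n$ or $f$, and $n$ is always sufficiently large.

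\section{Multiscale change-point segmentation}\label{s:method}

A \emph{cell} is an interval $[i/n,(i+1)/n)$, and a \emph{grid interval} is a union of consecutive cells. For a grid interval $J$, let $\bar y_J$ and $\bar\xi_J$ be the averages of the observations and errors in $J$, and let $m_J(f)=|J|^{-1}\int_Jf$. Thus $\bar y_J=m_J(f)+\bar\xi_J$.

A system $\I$ of grid intervals is \emph{$c$-normal} if every grid interval $I$ contains a member of length at least $|I|/c$. The normal systems of \citet{Nem85} and \citet{LGM17} have this property. We write $I^\circ$ for a longest member of $\I$ inside $I$. Given a threshold $\eta$ and scale penalties $s_J$, the feasible heights on $I$ are
\[
F(I)=\bigl\{v\in\mathbb R:\ \sqrt{n|J|}\,|\bar y_J-v|\le\eta+s_J\text{ for all }J\in\I,\ J\subseteq I\bigr\}.
\]
The penalty $s_J$ may depend on the data and on the segment $I$, as it does for FDRSeg. The segmentation problem is to
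\begin{equation}\label{eq:program}
\text{partition $[0,1)$ into as few grid intervals $I$ as possible, with all }F(I)\ne\emptyset.
\end{equation}
A \emph{solution} is an optimal partition together with a height from $F(I)$ on each segment $I$. This is the program of \citet{LGM17}, with change-points kept on the grid and segment boundaries counted even where two heights coincide.

\begin{definition}[Profile]
A \emph{profile} is a continuous nonincreasing function $\Lambda:[1/n,1]\to(0,\infty)$ such that $h\Lambda(h)$ is nondecreasing and, for a constant $\kappa$,
\[
\Lambda(|J|)\le\eta+s_J\le\kappa\Lambda(|J|),\qquad J\in\I.
\]
We put $t(h)=\Lambda(h)/\sqrt{nh}$ and $B_J=\{v:|v-\bar y_J|\le t(|J|)\}$.
\end{definition}

The methods in \eqref{eq:old} use a $c$-normal system and the \emph{universal threshold}
\begin{equation}\label{eq:universal}
\eta=a\sqrt{\log n},\qquad|s_J|\le\delta\sqrt{\log n},\qquad a>\delta+\sigma\sqrt{2r+4}.
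\end{equation}
For them we take $\Lambda\equiv(a-\delta)\sqrt{\log n}$ and $\kappa=(a+\delta)/(a-\delta)$.

On a short segment $F(I)$ is wide, and a poor choice of height is costly when $p$ is large. We therefore let a segment use the data around it. Let $\T$ be the tree with root $[0,1)$ in which a node of $m\ge2$ cells splits into its first $\lfloor m/2\rfloor$ and last $\lceil m/2\rceil$ cells. A parent is between $3/2$ and $3$ times as long as its child. The tree is $6$-normal, because the largest node inside $I$ that contains the midpoint of $I$ is the root or has a parent of length at least $|I|/2$.

\begin{definition}[Pooled heights]
Take any optimal partition in \eqref{eq:program}. For a segment $I$, let $W_1\subset W_2\subset\cdots$ be the nodes of $\T$ that contain the left end-point of $I$ and have length at least $|I|$. Start from $H_0=F(I)$ (\emph{constrained heights}) or from $H_0=B_{I^\circ}$ (\emph{free heights}), and put $H_j=H_{j-1}\cap B_{W_j}$. The height on $I$ is any point of the last nonempty $H_j$.
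\end{definition}

All choices are made measurably. Constrained heights give a solution of \eqref{eq:program}. Free heights use the same partition and satisfy the constraints with $\eta+s_J$ multiplied by $2\kappa+1$; see \eqref{eq:fit}.

\begin{definition}[Adaptive segmentation]\label{def:adaptive}
Fix $A,b>0$. Let $\K$ consist of $1$ and the powers of two up to $ne^{-2\sqrt{\log n}}$. For $k\in\K$ put
\[
\Lambda_k(h)=A\sigma\min\Bigl\{\log\Bigl(e+\frac1{kh}\Bigr),\sqrt{\log n}\Bigr\},\qquad\eps_k=A\sigma\sqrt{k/n}.
\]
Let $\hat f_k$ be a segmentation with pooled heights for $\I=\T$, $\eta=0$, $s_J=\Lambda_k(|J|)$ and the profile $\Lambda_k$. The \emph{adaptive segmentation} is $\hat f_{\hat k}$, where
\[
\hat k=\min\bigl\{k\in\K:\ \|\hat f_k-\hat f_{k'}\|_1\le b\,\eps_{k'}\text{ for all }k'\in\K,\ k'\ge k\bigr\}.
\]
\end{definition}

\begin{remark}
With constrained heights, $\hat f_{\hat k}$ solves \eqref{eq:program} for random penalties of size $O(\sqrt{\log n})$. It therefore belongs to the family in Definition~2 of \citet{LGM17}. For each $k$, subintervals of feasible intervals are feasible, so one greedy pass finds an optimal partition in $O(n)$ operations. Pooling costs $O(\log n)$ per segment and each comparison costs $O(n)$. The total is $O(n\log^2n)$.
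\end{remark}

\section{Asymptotic error analysis}\label{s:theory}

\subsection{Minimax rates}

\begin{theorem}[Minimax rates]\label{th:minimax}
Let the errors in \eqref{eq:model} be $N(0,\sigma^2)$, and let $0<p,r,\gamma,L<\infty$ and $0<q\le\infty$. Then, with the infimum taken over all estimators,
\[
\inf_{\hat g}\Risk_{p,r}(\hat g,\A^\gamma_{q,L})\
\begin{cases}\asymp\psi_n&\text{if }\max\{p,p_*\}>1,\\ =n^{-\beta+o(1)}&\text{otherwise.}\end{cases}
\]
\end{theorem}
\begin{proof}See Appendix~\ref{a:minimax}.\end{proof}

\begin{remark}
A bump of height $t$ is hard to detect if its width is about $1/(nt^2)$. Up to logarithms, the class allows such bumps to fill a set of measure $n^{-\beta}t^{-p_*}$. Low bumps therefore dominate the loss for $p<p_*$, and high bumps for $p>p_*$. At $p=p_*$ all dyadic heights contribute equally, and one signal can contain all of them unless $q=2$.

For $q\ge p>2$, the exponent of $n$ in $\psi_n$ is that of \eqref{eq:old} multiplied by $\min\{p,p_*\}/2>1$. Thus \eqref{eq:old} is not minimax up to logarithms for $p>2$, although the 2017 version of that paper describes it so. For $p\le2\le q$ its logarithm is needed only if $p=q=2$.
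\end{remark}

\subsection{Adaptation over approximation classes}

The next two theorems hold for all sub-Gaussian errors and all $0<p,r,\gamma,L<\infty$, in the range
\begin{equation}\label{eq:range}
\begin{array}{ll}
\max\{p,q\}\ge2&\text{for constrained heights},\\
q\ge1\ \text{ or }\ p\ge2&\text{for free heights}.
\end{array}
\end{equation}
Both ranges contain the one in \eqref{eq:old}.

\begin{theorem}[Adaptation with a universal threshold]\label{th:universal}
Let $\hat f$ be a segmentation with pooled heights for a $c$-normal system and the threshold \eqref{eq:universal}. Under \eqref{eq:range},
\[
\Risk_{p,r}(\hat f,\A^\gamma_{q,L})\lesssim\begin{cases}(\log n/n)^{\gamma/(2\gamma+1)},&p<p_*,\\ \psi_n,&p\ge p_*.\end{cases}
\]
\end{theorem}
\begin{proof}See Appendix~\ref{a:universal}.\end{proof}

Both lines are sharp for Gaussian errors, by Proposition~\ref{pr:limits}(i) below and Theorem~\ref{th:minimax}. Our main result removes the remaining logarithm.

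\begin{theorem}[Exact adaptation]\label{th:adaptive}
There is an absolute constant $b_0$ with the following property. If $A\ge\sqrt{8(r+2)}$ and $b\ge b_0$, then under \eqref{eq:range} the adaptive segmentation satisfies
\[
\Risk_{p,r}(\hat f_{\hat k},\A^\gamma_{q,L})\lesssim\psi_n.
\]
Moreover, for $f\in\A^\gamma_{q,L}$, with probability $1-O(n^{-r})$ we have $\|\hat f_{\hat k}-f\|_p\lesssim\psi_n$ and, if $q\ge2$, the number of segments is $O(n^{1/(2\gamma+1)})$.
\end{theorem}
\begin{proof}See Appendix~\ref{a:adaptive}.\end{proof}

\subsection{H\"older, bounded variation and step functions}

Among functions bounded by $L$, let $H^\alpha_L$ consist of those with $|f(x)-f(z)|\le L|x-z|^\alpha$, let $\BV_L$ consist of those with total variation at most $L$, and let $\mathcal S_L(K)$ consist of the step functions with at most $K$ jumps.

\begin{corollary}\label{co:classes}
For either kind of heights and every $0<p<\infty$, the risk of the estimator in Theorem~\ref{th:adaptive} is at most of order
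\begin{itemize}
\item[(i)] $n^{-\alpha/(2\alpha+1)}$ over $H^\alpha_L$, for $0<\alpha\le1$;
\item[(ii)] $n^{-1/3}$ if $p<3$, and $(\log n/n)^{1/p}$ if $p\ge3$, over $\BV_L$;
\item[(iii)] $(K/n)^{1/2}$ if $p<2$, and $(K\log n/n)^{1/p}$ if $p\ge2$, over $\mathcal S_L(K)$, for $K\asymp n^\vartheta$ with $0<\vartheta<1$.
\end{itemize}
For Gaussian errors these are the minimax rates.
\end{corollary}
\begin{proof}See Appendix~\ref{a:classes}, and Appendix~\ref{a:minimax} for the lower bounds.\end{proof}

For example, in $L^4$ the bound \eqref{eq:old} gives $n^{-1/6}$, up to logarithms, for both $H^1_L$ and $\BV_L$. The corollary gives $n^{-1/3}$ and $(\log n/n)^{1/4}$.

\section{Limits of the original method}\label{s:limits}

We changed the critical values, prescribed the heights, and for $p,q<2$ relaxed the constraint on them. The next result gives the reason for each change. Parts (ii) and (iii) use zero noise, which model \eqref{eq:model} allows.

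\begin{proposition}\label{pr:limits}
Assume \eqref{eq:universal}.
\begin{itemize}
\item[(i)] For all $p,q$ and any errors, every estimator that is constant on the segments of an optimal partition has risk $\gtrsim(\log n/n)^{\gamma/(2\gamma+1)}$ over $\A^\gamma_{q,L}$.
\end{itemize}
Now let $\I$ consist of all grid intervals, and let $s_J=0$ and $\xi_i=0$.
\begin{itemize}
\item[(ii)] For some $f\in H^1_L\subset\A^1_{\infty,L}$, some solution of \eqref{eq:program} has loss $\gtrsim\sqrt{\log n}\,n^{-1/p}$. So for $p>3$, Theorem~\ref{th:universal} fails for arbitrary solutions.
\item[(iii)] If $p,q<2$, then for some $f\in\A^\gamma_{q,L}$ every solution has loss $\gtrsim(\log n/n)^{\beta/2}$. This exceeds the rate in Theorem~\ref{th:minimax} by a power of $n$.
\end{itemize}
\end{proposition}
\begin{proof}See Appendix~\ref{a:limits}.\end{proof}

\section{Conclusion}\label{s:conclusion}

A multiscale segmentation can be exactly rate optimal in every $L^p$, $p<\infty$, over every approximation class with $q\ge1$, with tuning that depends only on $\sigma$ and $r$. Two questions remain open, both for $q<1$. When also $p<2$, our minimax upper bound comes from an estimator that knows the class, and we have no adaptive counterpart. When $\max\{p,p_*\}\le1$, we have determined only the exponent of the minimax rate. Finally, the constant $b_0$ given by the proof is conservative, and we have not studied its calibration in finite samples.

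\appendix
\section{Proofs}

\subsection{Deterministic bounds}

Fix the data, a $c$-normal system, a profile $\Lambda$, a number $\theta\in(0,1)$, and a segmentation $\hat f$ with pooled heights. Members of $\I\cup\T$ are called \emph{test intervals}, and $|E|$ denotes Lebesgue measure. The function $t(\cdot)$ is continuous and strictly decreasing, and $t(h')\le(h/h')^{3/2}t(h)$ for $h'\le h$.

The height $\hat v_I$ of a segment $I$ satisfies
\begin{equation}\label{eq:fit}
|\hat v_I-\bar y_J|\le(2\kappa+1)\,t(|J|),\qquad J\in\I,\ J\subseteq I.
\end{equation}
This is clear for constrained heights. For free heights, take $v\in F(I)$, pass from $\hat v_I$ through $\bar y_{I^\circ}$ and $v$ to $\bar y_J$, and use $|I^\circ|\ge|J|$. Hence, for a grid interval $P\subseteq I$,
\begin{equation}\label{eq:piece}
v\in B_{P^\circ}\quad\Longrightarrow\quad|\hat v_I-v|\le(2\kappa+2)c^{3/2}\,t(|P|).
\end{equation}
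Put $C_0=(2\kappa+2)(3c)^{3/2}$.

Fix $h\in[1/n,1]$. A test interval $J$ with $|J|\le h$ is \emph{near} $x$ if $\dist(x,J)\le h$ in the constrained case, and if $\dist(x,J)\le c|J|$ in the free case. In both cases all points of $J$ are within $(c+1)h$ of $x$.

\begin{lemma}\label{le:local}
If $v\in B_J$ for every test interval $J$ near $x$, then $|\hat f(x)-v|\le C_0t(h)$.
\end{lemma}
\begin{proof}
Let $I$ be the segment containing $x$. If $|I|>h/3$, choose a grid interval $P$ with $x\in P\subseteq I$ and $h/3\le|P|\le h$. Then $P^\circ$ is near $x$, and \eqref{eq:piece} applies.

Let $|I|\le h/3$. In the constrained case all members of $\I$ inside $I$ are near $x$, and in the free case $I^\circ$ is. So $v\in H_0$. Every $W_j$ of length at most $h$ is also near $x$, since $\dist(x,W_j)\le|I|\le|W_j|$. The largest of these has length at least $h/3$, and for it $v\in H_j$. Thus $H_j$ is nonempty, and both $\hat v_I$ and $v$ lie in $B_{W_j}$. This gives $|\hat v_I-v|\le2\cdot3^{3/2}t(h)$.
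\end{proof}

Call a test interval \emph{noisy} if $|\bar\xi_J|>(1-\theta)t(|J|)$. Let $N(h)$ be the largest number of disjoint noisy intervals of length at most $h$. Each such interval meets a member of a largest disjoint family. So the points that have a noisy interval near them form a set of measure at most $(2c+3)hN(h)$.

For a function $g$, let $E_g(h)$ be the set of $x$ such that $|m_J(f)-g(x)|>\theta t(|J|)$ for some test interval $J$ near $x$. Lemma~\ref{le:local} with $v=g(x)$ gives
\begin{equation}\label{eq:basic}
\bigl|\{|\hat f-g|>C_0t(h)\}\bigr|\le(2c+3)hN(h)+|E_g(h)|.
\end{equation}
In particular, taking $g=0$, we find for $\|f\|_\infty\le L$ that
\begin{equation}\label{eq:sup}
t(h)=L/\theta\ \text{ and }\ N(h)=0\quad\Longrightarrow\quad\|\hat f-f\|_\infty\le(C_0+1)L/\theta.
\end{equation}
Given $g$, call a test interval \emph{biased} if $|J|\le h$ and $|m_J(f-g)|>\theta t(|J|)$.

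\begin{lemma}\label{le:level}
Let $f\in\A^\gamma_{q,L}$, with $q\ge2$ for constrained heights and $q\ge1$ for free heights. If $t=t(h)\le L/\theta$, then
\[
\bigl|\{|\hat f-f|>(C_0+1)t\}\bigr|\le(2c+3)hN(h)+C\bigl(\Lambda(h)^2/n\bigr)^\beta t^{-p_*}.
\]
\end{lemma}
\begin{proof}
Put $\omega=h^\beta(2L/(\theta t))^{\beta/\gamma}$ and $K=\lceil\omega/h\rceil$. Since $h=\Lambda(h)^2/(nt^2)$, the number $\omega$ is a constant multiple of $(\Lambda(h)^2/n)^\beta t^{-p_*}$. Also $\omega\ge h$, so $Kh\le2\omega$. As $\gamma/\beta=\gamma+1/q$, there is a step function $g$ with at most $K$ jumps and
\begin{equation}\label{eq:approx}
\|f-g\|_q\le2LK^{-\gamma}\le\theta t\,\omega^{1/q}.
\end{equation}
Then $|\{|f-g|>t\}|\le\omega$. By \eqref{eq:basic}, it suffices to show $|E_g(h)|\lesssim\omega$.

The points within $(c+1)h$ of a jump of $g$ have measure at most $4(c+1)\omega$. Every other point of $E_g(h)$ has a biased interval near it. If $q=\infty$, no interval is biased. If $q<\infty$, Jensen's inequality and \eqref{eq:approx} show that any disjoint family of biased intervals satisfies
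\[
\sum_J|J|\,\bigl(t(|J|)/t\bigr)^q\le\omega.
\]
Choose such a family greedily in order of decreasing length. Then each biased interval meets a chosen one that is at least as long.

In the free case, the chosen intervals have total length at most $\omega$. Each point in question lies within $(c+1)|J|$ of a chosen $J$. In the constrained case $q\ge2$, so each summand is at least $|J|(h/|J|)^{q/2}\ge h$. Hence at most $\omega/h$ intervals are chosen, and each point in question lies within $2h$ of one of them. In both cases these points have measure at most $(2c+3)\omega$.
\end{proof}

For $p=q=2$, integrating Lemma~\ref{le:level} would lose a logarithm. The next lemma avoids this by using the minimality of the partition.

\begin{lemma}\label{le:two}
Let $1/n\le h'\le h\le1$ and $\Lambda(h')\le2\Lambda(h)$. For a step function $g$ with at most $K$ jumps, put $Z=K+N(h)+n\|f-g\|_2^2/(\theta\Lambda(h))^2$. Then
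\[
\int_{C_0t(h)}^{C_0t(h')}u\,\bigl|\{|\hat f-f|>2u\}\bigr|\,du\lesssim(Z+1)\Lambda(h)^2/n.
\]
If $h=1$, then $\hat f$ has at most $2Z+1$ segments.
\end{lemma}
\begin{proof}
A biased interval has $\int_J(f-g)^2>\theta^2\Lambda(h)^2/n$. A family of grid intervals with at most $M$ disjoint members can be pierced by $M$ cells, chosen greedily by right end-points. So we can mark at most $Z$ cells that contain all jumps of $g$ and meet all noisy or biased intervals of length at most $h$.

The unmarked cells form at most $Z+1$ maximal runs $S$. On each run $g$ equals a constant $g_S$, and $g_S\in B_J$ for all test intervals $J\subseteq S$ with $|J|\le h$. Every grid interval in $S$ of length at most $h$ is therefore feasible. Single cells are always feasible, which proves the last assertion.

By minimality, two adjacent segments inside $S$ have total length greater than $h$. So the parts of $S$ within $(c+1)h$ of its ends meet only $O(1)$ segments. On the rest of $S$, Lemma~\ref{le:local} gives $|\hat f-g|\le C_0t(h)$. Thus $\{|\hat f-g|>C_0t(h)\}$ is covered by the marked cells and by $O(Z+1)$ intervals $P=I\cap S$ contained in this set.

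Each such $P$ has $|P|\le h$. Otherwise \eqref{eq:piece}, applied to a subinterval of length between $h/2$ and $h$, would give $|\hat f-g|\le C_0t(h)$ on $P$. Hence $|\hat f-g|\le C_0t(|P|)$ on $P$, again by \eqref{eq:piece}. Treating $|P|\ge h'$ and $|P|<h'$ separately, we get
\[
\int_P\min\{|\hat f-g|,C_0t(h')\}^2\le C_0^2\Lambda(h')^2/n.
\]
The same holds for a marked cell, since $1/n\le h'$. Summing shows that the integral of $u\,|\{|\hat f-g|>u\}|$ over $[C_0t(h),C_0t(h')]$ is $O((Z+1)\Lambda(h)^2/n)$. Finally, $\{|\hat f-f|>2u\}\subseteq\{|\hat f-g|>u\}\cup\{|f-g|>u\}$, and the last set contributes at most $\|f-g\|_2^2\le Z\Lambda(h)^2/n$.
\end{proof}

For $f\in\A^\gamma_{2,L}$, the choice $K=\lceil(n/\Lambda(h)^2)^{1/(2\gamma+1)}\rceil$ bounds the integral in Lemma~\ref{le:two} by a constant times
\begin{equation}\label{eq:two}
\bigl(\Lambda(h)^2/n\bigr)^\beta+(1+N(h))\Lambda(h)^2/n.
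\end{equation}

\subsection{Proof of Theorem~\ref{th:universal}}\label{a:universal}

We start with two reductions, which also apply to Theorem~\ref{th:adaptive}.

First, let $q<2\le p$. Truncating an approximant $g$ at $\pm L$ adds no jumps, does not increase the error, and gives $\|f-g\|_2^2\le(2L)^{2-q}\|f-g\|_q^q$. Hence $\A^\gamma_{q,L}\subseteq\A^{\gamma q/2}_{2,2L}$. The two classes have the same $\beta$, and the claimed rate is $(\log n/n)^{\beta/p}$ for both. So we may assume that $q$ is as in Lemma~\ref{le:level}.

Second, it suffices to bound the loss on an event of probability $1-O(n^{-r})$. Indeed, \eqref{eq:fit} for single cells gives $\|\hat f-f\|_\infty\le2L+\max_i|\xi_i|+C\sqrt{\log n}$. By the Cauchy--Schwarz inequality, the complementary event adds $O((\log n/n)^{r/2})$ to the $r$-th moment. This is negligible for all the rates considered.

Now let $1-\theta=\sigma\sqrt{2r+4}/(a-\delta)$. There are at most $n^2$ grid intervals, so with probability at least $1-2n^{-r}$ none is noisy. Put $t_0=(\log n/n)^{\gamma/(2\gamma+1)}$. By Lemma~\ref{le:level} and \eqref{eq:sup}, for $t\ge t_0$,
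\[
\bigl|\{|\hat f-f|>(C_0+1)t\}\bigr|\lesssim(t_0/t)^{p_*}\,\mathbf 1\{t\le L/\theta\}.
\]
Integrating against $t^{p-1}$ bounds $\|\hat f-f\|_p^p$ by a constant times $t_0^p$, $t_0^p\log n$ or $t_0^{p_*}$, according as $p<p_*$, $p=p_*$ or $p>p_*$. This is the claim unless $p=q=2$. In that case use \eqref{eq:two} with $h=1$ and $h'=1/n$. Errors below $2C_0t(1)$ contribute $O(\log n/n)$, and by \eqref{eq:sup} none exceeds $2C_0t(1/n)$.\qed

\subsection{Proof of Theorem~\ref{th:adaptive}}\label{a:adaptive}

Here $c=6$, $\kappa=1$ and we take $\theta=1/2$, so $C_0$ is absolute. Write $N_k$ for $N$ under the profile $\Lambda_k$. Constants $C_\nu$ depend only on $\nu$.

\begin{lemma}\label{le:noise}
With probability $1-O(n^{-r})$, for all $k\in\K$, $h\in[1/n,1]$ and $\nu\ge1$,
\[
N_k(h)\le\bigl(C_\nu k\min\{1,kh\}^\nu+C\log n\bigr)\,\mathbf 1\{kh>e^{-\sqrt{\log n}}\}.
\]
\end{lemma}
\begin{proof}
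The tree has fewer than $2n$ nodes. So with probability at least $1-4n^{-r-1}$, all of them satisfy $\sqrt{n|J|}\,|\bar\xi_J|\le\frac12A\sigma\sqrt{\log n}$. This accounts for the indicator.

Since $e^{-\log^2z}\le C_\nu z^{-\nu-1}$, a node $J$ is noisy with probability at most
\[
2e^{-\Lambda_k(|J|)^2/(8\sigma^2)}\le C_\nu\min\{1,k|J|\}^{\nu+1}+2n^{-r-2}.
\]
The nodes containing a given point have geometrically growing lengths. Hence the expected number $\mu$ of noisy nodes of length at most $h$ satisfies
\[
\mu\le4+C_\nu k\int_0^1\sum_{J\ni x,\,|J|\le h}\min\{(k|J|)^\nu,(k|J|)^{-1}\}\,dx\le4+6C_\nu k\min\{1,kh\}^\nu.
\]
Disjoint nodes are noisy independently. So for integers $m\ge e^2\mu$ we have $\mathbb P\{N_k(h)\ge m\}\le\mu^m/m!\le e^{-m}$. Take $m=\lceil e^2\mu+(r+1)\log n\rceil$ and a union bound over the $O(\log^2n)$ pairs $(k,h)$ with $h$ a power of $1/2$. Monotonicity of $N_k$ covers the other $h$.
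\end{proof}

We work on this event. Let $k_*$ be the smallest power of two that is at least $Dn^{1/(2\gamma+1)}$, with $D\ge2$ fixed below, and put $\eps_*=\eps_{k_*}$. Then $k_*\in\K$ and $\eps_*\asymp n^{-\gamma/(2\gamma+1)}$.

\medskip\noindent a) \emph{A fixed $k\in\K$.}
If $t(h)=2L$, then $h\lesssim\log n/n$ and so $kh\le e^{-\sqrt{\log n}}$. Thus \eqref{eq:sup} gives $\|\hat f_k-f\|_\infty\le2(C_0+1)L$.

Put $\bar\eps=\max\{\eps_k,\eps_*\}$. Each $t\in[\bar\eps,2L]$ equals $t(h)$ for a unique $h$. Since $\Lambda_k\ge A\sigma$, we have $1/(kh)\le(t/\eps_k)^2$. Therefore
\begin{equation}\label{eq:ell}
\Lambda_k(h)\le A\sigma\ell_k(t),\qquad\text{where }\ell_k(t)=\min\bigl\{\log(e+t^2/\eps_k^2),\sqrt{\log n}\bigr\}.
\end{equation}
It follows that $kh\le(\eps_k/t)^2\ell_k(t)^2\le C'\bar\eps/t$ with an absolute constant $C'$, and that $h\le\log n/k_*$.

The logarithmic term in Lemma~\ref{le:noise} thus adds $O(\log^2n/k_*)$ to $hN_k(h)$, and it is present only when $\bar\eps/t\ge e^{-\sqrt{\log n}}/C'$. As $k_*$ grows like a power of $n$, it adds at most $(\bar\eps/t)^\nu$ for large $n$. Hence
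\begin{equation}\label{eq:noise}
hN_k(h)\le C_\nu(\bar\eps/t)^\nu.
\end{equation}
By Lemma~\ref{le:level}, for all $t\ge\bar\eps$,
\begin{equation}\label{eq:tail}
\bigl|\{|\hat f_k-f|>(C_0+1)t\}\bigr|\le C_\nu(\bar\eps/t)^\nu+C\ell_k(t)^{2\beta}n^{-\beta}t^{-p_*},
\end{equation}
where $C$ does not depend on $D$.

\medskip\noindent b) \emph{We have $\hat k\le k_*$.}
Let $k\ge k_*$. Integrating \eqref{eq:tail} with $\nu=2$, and using $p_*>1$, gives
\[
\|\hat f_k-f\|_1\le(C_0+1)\eps_k\bigl(1+C_2+Cn^{-\beta}\eps_k^{-p_*}\bigr).
\]
Here $C_2$ is absolute and $n^{-\beta}\eps_k^{-p_*}\le(A\sigma\sqrt D)^{-p_*}$. Fix $D$ so large that the last term in the bracket is at most $1$, and put $b_0=2(C_0+1)(C_2+2)$. By the triangle inequality, $k_*$ satisfies the condition that defines $\hat k$.

\medskip\noindent c) \emph{From $L^1$ to $L^p$.}
Let $u\ge1$ and $t=u\eps_*$. We compare $\hat f_{\hat k}$ with an estimator that depends on the level $t$. Let $k$ be the smallest element of $\K$ with $k\ge\max\{\hat k,k_*u^{-2\nu}\}$. Then $k\le k_*$ and $t^2/\eps_k^2\le u^{2+2\nu}$, so $\ell_k(t)\lesssim\log(eu)$.

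If $k\ne\hat k$, then $k<2k_*u^{-2\nu}$. Markov's inequality and the definition of $\hat k$ then give
\[
\bigl|\{|\hat f_{\hat k}-\hat f_k|>t\}\bigr|\le b\eps_k/t\le\sqrt2\,b\,u^{-\nu}.
\]
Together with \eqref{eq:tail}, this yields in either case
\begin{equation}\label{eq:final}
\bigl|\{|\hat f_{\hat k}-f|>(C_0+2)u\eps_*\}\bigr|\lesssim u^{-\nu}+\min\{\log(eu),\sqrt{\log n}\}^{2\beta}u^{-p_*}.
\end{equation}
The left side vanishes for $u\ge2L/\eps_*$. Take $\nu=p_*$ and integrate against $\eps_*^pu^{p-1}$. This bounds $\|\hat f_{\hat k}-f\|_p^p$ by a constant times
\[
\eps_*^p\ \ (p<p_*),\qquad\eps_*^{p_*}(\log n)^{\beta+1}\ \ (p=p_*),\qquad\eps_*^{p_*}(\log n)^\beta\ \ (p>p_*).
\]
Since $\eps_*^{p_*}\asymp n^{-\beta}$, this is of order $\psi_n^p$ unless $p=q=2$.

\medskip\noindent d) \emph{The case $p=q=2$.}
Let $\Lambda=\Lambda_{\hat k}$. Choose $1=h_0>h_1>\dots>h_m=1/n$ with $\Lambda(h_{j+1})=2\Lambda(h_j)$, except that the last ratio may be smaller. Then $m\lesssim\log\log n$. Lemma~\ref{le:noise} with $\nu=1$ gives $N_{\hat k}(h)\Lambda(h)^2\lesssim k_*+\log^2n$ for all $h$. Sum \eqref{eq:two} over the pairs $(h_j,h_{j+1})$. The first terms form a geometric series, and no error exceeds $2C_0t(1/n)$. Hence
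\[
\|\hat f_{\hat k}-f\|_2^2\lesssim t(1)^2+(\log n/n)^\beta+k_*\log\log n/n\lesssim(\log n/n)^\beta,
\]
because $k_*/n\asymp n^{-\beta}$.

Finally, let $q\ge2$. Lemma~\ref{le:two} with $h=1$ and $K=k_*$ bounds the number of segments by $O(k_*+nk_*^{-2\gamma})=O(k_*)$.\qed

\subsection{Proof of the upper bounds in Corollary~\ref{co:classes}}\label{a:classes}

We have $H^\alpha_L\subseteq\A^\alpha_{\infty,L}$ and $\BV_L\subseteq\A^1_{\infty,L}$, so $\hat k\le k_*$ in parts (i) and (ii). By \eqref{eq:basic} with $g=f$, the last term of \eqref{eq:tail} can be replaced by $|E_f(h)|$. Recall that intervals near $x$ lie within $7h$ of $x$.

(i) The set $E_f(h)$ is empty if $L(7h)^\alpha\le t/2$. In step c), \eqref{eq:ell} gives $h^\alpha/t\lesssim\log^{2\alpha}(eu)\,u^{-2\alpha-1}$. So the second term of \eqref{eq:final} can be dropped once $u$ exceeds a constant. Take $\nu=p+1$ and integrate.

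(ii) Only $p=p_*=3$ is not covered by Theorem~\ref{th:adaptive}. Apply the modified \eqref{eq:tail} with $k=\hat k$ and $\nu=4$. It remains to show that $\int_{\eps_*}^{2L}t^2|E_f(h)|\,dt\lesssim\log n/n$.

Let $V$ be the variation measure of $f$, and put $w_j=7A^2\sigma^24^j\log n/n$. Consider the finitely many $j$ for which $(2^{-j},2^{1-j}]$ meets $[\eps_*,2L]$. Call $Q=[iw_j,(i+1)w_j)$ \emph{heavy} at level $j$ if $V(Q)>2^{-j}/6$, and let $M_j$ count these intervals.

If $2^{-j}<t\le2^{1-j}$ and $x\in E_f(h)$, then $V([x-w_j,x+w_j])>t/2$. So $x$ lies in a heavy interval of level $j$ or in a neighbour of one, and $|E_f(h)|\le3w_jM_j$. The integral is thus $O\bigl((\log n/n)\sum_j2^{-j}M_j\bigr)$.

The partitions are nested, so the heavy intervals that are minimal under inclusion are disjoint. Every heavy interval contains a minimal one. A minimal one of level $j$ lies in exactly one interval of each level $j'\ge j$. Hence
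\[
\sum_j2^{-j}M_j\le2\sum_{Q\text{ minimal}}6V(Q)\le12L.
\]

(iii) Here $|E_f(h)|\le14Kh\lesssim\ell_k(t)^2(K/n)t^{-2}$. Repeat steps a)--c) with $k_*$ the smallest power of two that is at least $DK$. In them $p_*$, $\ell_k^{2\beta}$ and $n^{-\beta}$ become $2$, $\ell_k^2$ and $K/n$. This settles $p\ne2$. For $p=2$, repeat step d) using Lemma~\ref{le:two} with $g=f$.\qed

\subsection{Proof of Theorem~\ref{th:minimax}}\label{a:minimax}

A \emph{bump} on an interval is a multiple of its indicator function or of the tent function supported on it.

\begin{lemma}\label{le:fano}
Let the errors be $N(0,\sigma^2)$. Take disjoint blocks in $[0,1)$, the $j$-th consisting of $M_j\ge4$ intervals of length $w_j$. Take heights $t_j$ with $nw_jt_j^2\le\frac14\sigma^2\log M_j$, and fix one of the two bump shapes. Suppose that $\mathcal F$ contains every function that has a bump of height $t_j$ on one interval of each block $j$ and vanishes elsewhere. Then $\inf_{\hat g}\Risk_{p,r}(\hat g,\mathcal F)\gtrsim(\sum_jw_jt_j^p)^{1/p}$.
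\end{lemma}
\begin{proof}
Choose the positions independently and uniformly. In each block, estimate the position by that of the bump closest to $\hat g$ in $L^p$ of the block. An error in block $j$ forces the integral of $|\hat g-f|^p$ over the block to be $\gtrsim w_jt_j^p$.

Given the other positions, two choices in block $j$ have Kullback--Leibler divergence at most $nw_jt_j^2/\sigma^2$. By Fano's inequality, the error probability is at least $1-(\frac14\log M_j+\log2)/\log M_j\ge1/4$.

Let $X$ be the sum of $w_jt_j^p$ over the blocks with an error, and $W$ the sum over all blocks. Then $X\le W$ and $\mathbb EX\ge W/4$, so $\mathbb P\{X\ge W/8\}\ge1/7$.
\end{proof}

Below, $c_0$ is a sufficiently small constant, and bumps are indicators unless stated otherwise.

\medskip\noindent a) \emph{The lower bound $n^{-\gamma/(2\gamma+1)}$.}
Take $K=\lceil n^{1/(2\gamma+1)}\rceil$ blocks with $M_j=4$, $w_j=1/(4K)$ and $t_j=c_0K^{-\gamma}$. The functions have at most $2K$ jumps and are bounded by $L(2K)^{-\gamma}$, so they lie in $\A^\gamma_{q,L}$. For $\gamma=1$ they lie in $\BV_L$. With tents and $\gamma=\alpha$ they lie in $H^\alpha_L$. Lemma~\ref{le:fano} gives the bound in all three cases.

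\medskip\noindent b) \emph{The lower bounds for $p\ge p_*$.}
For dyadic $v\in[n^{-\epsilon},1]$ put
\[
w_v=\frac{\log n}{nv^2},\qquad\omega_v=\Bigl(\frac{\log n}n\Bigr)^\beta v^{-p_*},\qquad K_v=\lfloor\omega_v/w_v\rfloor.
\]
At level $v$ use $K_v$ blocks, each with $M=\lceil n^{\beta/4}\rceil$ intervals of length $w_v$, and height $c_0v$. Choose $\epsilon>0$ with $\epsilon p_*\le\beta/2$ and, if $q<\infty$, with $2\epsilon<1-\beta$. Then $M\sum_v\omega_v\to0$, so all blocks fit into $[0,1)$. Also
\[
\omega_v/w_v=(n/\log n)^{1-\beta}v^{2-p_*}\ge1.
\]
The part of the signal at level $v$ has at most $2K_v$ jumps. Its $L^q$-norm is at most $c_0v\omega_v^{1/q}=c_0(\omega_v/w_v)^{-\gamma}\le c_0K_v^{-\gamma}$.

The level $v=1$ alone thus gives functions in $\A^\gamma_{q,L}$, and the lower bound $(\log n/n)^{\beta/p}$. For $\gamma=1$ and $q=\infty$ it is a single bump, which lies in $\BV_L$.

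If $q\ne2$, then $p_*\ne2$, so the $K_v$ are within a factor two of a nonconstant geometric sequence. We can then use all levels together. Given $k\ge1$, approximate the signal by the levels with $K_v\le c_1k$. For small $c_1$ these have at most $k$ jumps in total. The other levels have disjoint supports and total $L^q$-norm $O(c_0k^{-\gamma})$. So the signal lies in $\A^\gamma_{q,L}$. At $p=p_*$ there are $\asymp\log n$ levels, and each adds $\asymp(\log n/n)^\beta$ to the sum in Lemma~\ref{le:fano}. This gives $\psi_n$.

For Corollary~\ref{co:classes}(iii), use $\lfloor K/2\rfloor$ blocks with $(M_j,w_j,t_j)$ equal to
\[
\bigl(4,\ 1/(2K),\ c_0\sqrt{K/n}\bigr)\qquad\text{or}\qquad\bigl(\lceil n^{(1-\vartheta)/2}\rceil,\ \log n/n,\ c_0\bigr).
\]

\medskip\noindent c) \emph{The upper bound for $\max\{p,p_*\}>1$.}
For $q\ge1$ this is Theorem~\ref{th:adaptive}. Let $q<1$. We may assume $p>1$, since otherwise we can replace $p$ by a number in $(1,p_*)$. We use a member of the class that passes the multiscale tests, in the spirit of \citet{Nem85}.

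Take the profile $\Lambda_{k_*}$ with $D=2$ and $A=\sqrt{8(r+2)}$. Let $\bar N(h)$ be the bound of Lemma~\ref{le:noise} for $k=k_*$ and $\nu=p+1$. Choose a finite ordered set $\mathcal G\subset\A^\gamma_{q,L}$ such that every member of the class has all its cell averages within $t(1)/2$ of those of some $g\in\mathcal G$. Let $\tilde f$ be the first $g\in\mathcal G$ such that, for every $h$, at most $\bar N(h)$ disjoint nodes of length at most $h$ have $m_J(g)\notin B_J$. Put $\tilde f=0$ if there is none. On the event of Lemma~\ref{le:noise} such a $g$ exists. As $\tilde f$ is bounded, it suffices to bound $\phi=\tilde f-f$ on that event.

Let $\eps_*\le t=t(h)\le2L$. Partition $[0,1)$ into the maximal nodes $W$ of length at most $h$; these have length at least $h/3$. All but $2\bar N(h)$ of them satisfy $|m_W(\phi)|\le\frac32t(|W|)\le8t$. Define $\omega$ and $K$ as in Lemma~\ref{le:level}. Inequality \eqref{eq:approx} holds for every $q>0$. Applied to $f$ and $\tilde f$, it gives a step function $g$ with at most $2K$ jumps such that $U=\{|\phi-g|>t\}$ has measure at most $2\omega$.

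Fix $M\ge2$. Discard the nodes that contain a jump of $g$ or that violate one of
\[
|m_W(\phi)|\le8t,\qquad|W\cap U|\le|W|/M,\qquad m_W\bigl(|\phi|\mathbf 1\{|\phi|>Mt\}\bigr)\le t.
\]
On a remaining node $g$ equals a constant $v$, and
\[
|v|\le8t+m_W(|\phi-v|)\le8t+t+(|v|+Mt)/M+t.
\]
So $|v|\le22t$, and $|\phi|\le23t$ on $W\setminus U$. Adding the measures of $U$ and of the discarded nodes gives
\[
\bigl|\{|\phi|>23t\}\bigr|\le2h\bar N(h)+(2M+6)\omega+\frac1t\int_{\{|\phi|>Mt\}}|\phi|.
\]
Integrate against $pt^{p-1}$ over $[\eps_*,2L]$. The first two terms are bounded as in steps a) and c) of Appendix~\ref{a:adaptive}. Since $\|\phi\|_\infty\le2L$, we obtain
\[
23^{-p}\|\phi\|_p^p\le CM\psi_n^p+\frac p{p-1}M^{1-p}\|\phi\|_p^p.
\]
For large $M$ the last term is absorbed by the left side.

\medskip\noindent d) \emph{The case $\max\{p,p_*\}\le1$.}
Step c), applied to exponents $p'\downarrow1$, gives the upper bound $n^{-\beta+o(1)}$. For the lower bound we match moments, as in \citet{LNS99}. Note that $\beta<1$ here. Fix $\epsilon>0$ and an integer $d>1/\epsilon$. Put $u=n^{-\epsilon}$, $\rho=c_0n^{-\beta}$ and $\mu=\rho u$.

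Lagrange interpolation at $x_j=ju/d$, $0\le j\le d$, gives numbers $a_j$ with $\sum_j|a_j|\le C_d\rho$ such that $P(\mu)-P(0)=\sum_ja_jP(x_j)$ for all polynomials of degree at most $d$. So the probability measures
\[
\pi_0\propto\delta_0+\sum_j(a_j)_+\delta_{x_j},\qquad\pi_1\propto\delta_\mu+\sum_j(-a_j)_+\delta_{x_j}
\]
on $[0,u]$ have the same first $d$ moments. Let $f$ be constant on cells, with values drawn independently from $\pi_0$, or else from $\pi_1$. Taylor expansion of the Gaussian density shows that the two laws of the sample are at total variation distance $O(nu^{d+1})=o(1)$.

With probability tending to one, $f$ differs from $0$, respectively $\mu$, on at most $2C_d\rho n$ cells. It then has at most $4C_d\rho n$ jumps, and its $L^q$-distance from a constant is at most $(2C_d\rho)^{1/q}\le L(4C_d\rho n)^{-\gamma}$. So it lies in $\A^\gamma_{q,L}$. Two such functions, one of each kind, differ by $\mu$ on at least half of $[0,1)$. An estimator with risk $o(\mu)$ would therefore give a consistent test between the two laws, which is impossible. Hence the minimax risk is $\gtrsim n^{-\beta-\epsilon}$.\qed

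\subsection{Proof of Proposition~\ref{pr:limits}}\label{a:limits}

(i) Let $f=\pm L(2K)^{-\gamma}$ alternately on $2K$ intervals of equal length. Then $f\in\A^\gamma_{q,L}$, and $\sqrt{n|J|}\,|m_J(f)|\le L\sqrt n(2K)^{-\gamma-1/2}$ for all $J$. For a suitable $K\asymp(n/\log n)^{1/(2\gamma+1)}$ this is at most $\theta\Lambda$, with $\theta$ as in Appendix~\ref{a:universal}. If no interval is noisy, then $0\in F([0,1))$ and the estimate is constant. Its error is then at least $L(2K)^{-\gamma}$ on half of $[0,1)$.

(ii) Let $f(x)=\mu x$. A run of $m$ cells is feasible exactly when $\mu G(m)\le2n\eta$, where $G(m)=\max_{1\le j\le m}\sqrt j\,(m-j)$. The function $G$ is strictly increasing and of order $m^{3/2}$. Take $\mu=2n\eta/G(n-1)$, which tends to zero. Then $[0,1)$ is infeasible and $[0,1-1/n)$ is feasible. So one solution has the last cell as a segment, with height $y_{n-1}+\eta$.

(iii) Put $w=\lceil4\eta^2/L^2\rceil$, $\ell=\lceil Cn^\beta(\log n)^{1-\beta}\rceil$, $K=\lfloor n/\ell\rfloor$ and $v=\eta/(2\sqrt\ell)$. Divide the cells into $K$ periods of $\ell$ cells and a remainder. Let $f=v+\eta/\sqrt w$ on the first $w$ cells of each period, and $f=0$ elsewhere. For large $C$ we have $\|f\|_q\le L(Kw/n)^{1/q}\le L(2K)^{-\gamma}$, so $f\in\A^\gamma_{q,L}$.

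The height $v$ is feasible on any run of at most $4\ell$ cells that begins at a multiple of $\ell$. To see this, consider a subinterval of $j$ cells. The sum of $y_i-v$ over it is at least $-jv\ge-\eta\sqrt j$. If it meets at most one bump, the sum is at most $\min\{j,w\}\eta/\sqrt w\le\eta\sqrt j$. Otherwise $j\ge\ell-w\ge16w$, and the sum is at most $4\eta\sqrt w\le\eta\sqrt j$.

So every solution has at most $n/(4\ell)$ change-points, and at least $K/2$ periods each lie within one segment. On such a period the constraint for the bump forces a height of at least $v$, while $f=0$ on at least half of the period. The loss is therefore $\gtrsim v\asymp(\log n/n)^{\beta/2}$.\qed

\end{document}
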